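# Convergence of hyperbolic spheres with geodesic boundaries via symmetrization of labeled trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $\Lambda<\infty$. Let $X_n$ be a Weil–Petersson random hyperbolic surface of genus zero with $n$ geodesic boundaries, whose lengths are arbitrary prescribed numbers in $[0,\Lambda]$. We show that, once cusps and long boundary collars are trimmed and distances are multiplied by an explicit constant times $n^{-1/4}$, $X_n$ converges in law to the Brownian sphere in the Gromov–Hausdorff–Prokhorov sense. This was previously known when all the lengths vanish. The proof uses the symmetrization principle of Addario-Berry and Albenque to obtain an invariance principle for trees glued from a prescribed collection of labeled pieces. It also uses McShane's identity to show that turning a boundary into a cusp is invisible at large scales.

## 1. Introduction

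### 1.1. Convergence of random hyperbolic surfaces

A *hyperbolic sphere* with boundary lengths $A=(L_1,\dots,L_n)$ is an oriented surface of genus zero and curvature $-1$ with $n$ numbered ends. The $i$-th end is a geodesic boundary of length $L_i$, or a cusp if $L_i=0$. The moduli space of these surfaces carries the Weil–Petersson measure, whose total mass $V(A)$ is finite. We write $X(A)$ for a sample from the normalized measure.

Budd and Curien [7] proved that $X(0,\dots,0)$ rescales to the Brownian sphere, which is the limit of random planar maps identified by Le Gall [15] and Miermont [19]. Here we treat all bounded sequences of lengths.

Given $X$, delete the neighborhood of each cusp bounded by the horocycle of length $1$. For each boundary shorter than $1$, also delete the collar bounded by the equidistant curve of length $1$. Call the result $X^\circ$. It carries the distance $d$ of $X$, and the image $\mathrm{vol}$ of the normalized area of $X$ under nearest-point projection. If all $L_i\ge1$ then $X^\circ=X$.

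Let $J_k,I_k$ be the Bessel functions and let $j_0$ be the first positive zero of $J_0$. For a probability measure $\mu$ on $[0,\Lambda]$, define $r=r(\mu)\in(0,j_0/2\pi]$ and $c(\mu)>0$ by

$$
2\pi\frac{J_0(2\pi r)}{J_1(2\pi r)}=\int L\,\frac{I_1(Lr)}{I_0(Lr)}\,\mu(dL),\qquad
c(\mu)^{-4}=\frac1{9r^2}\Big(4\pi^2+\int L^2\,\frac{I_2(Lr)}{I_0(Lr)}\,\mu(dL)\Big).\tag{1}
$$

In the first equation, the left side decreases from $\infty$ to $0$ and the right side is nondecreasing. Hence $r$ and $c$ are well defined and continuous in $\mu$.

**Theorem 1.** *Fix $\Lambda<\infty$. For $n\ge3$ let $A_n\in[0,\Lambda]^n$ have empirical distribution $\mu_n$, and let $X_n=X(A_n)$. Then*

$$
\Big(X_n^\circ,\ \frac{c(\mu_n)}{n^{1/4}}\,d,\ \mathrm{vol}\Big)\xrightarrow{\ \mathrm d\ }(\mathbf S,D^*,\mathbf m)
$$

*in the Gromov–Hausdorff–Prokhorov topology, where the limit is the Brownian sphere.*

When all lengths vanish, $1/c=2\pi/\sqrt{3j_0}$ and we recover the result of [7]. We make no claim about unbounded lengths or positive genus. The proof takes the uniqueness theorem of [15, 19] as an input.

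The closest work on positive lengths is that of Budd, Meeusen and Zonneveld [8]. They extended the tree encoding used in [7], which goes back to Bowditch–Epstein [5] and Penner [22], to spheres with geodesic boundaries and a distinguished cusp. They also computed a distance-dependent three-point function. Zonneveld [25] gave an encoding of surfaces without cusps. To our knowledge, convergence of the metric spaces had remained open, even for $A_n=(L,\dots,L)$ with a fixed $L>0$.

There are two obstacles. First, with prescribed lengths the encoding tree is not a Galton–Watson tree, so invariance principles such as [3] do not apply. The result of Marzouk [16] does allow prescribed degrees, but it concerns the particular labels arising from bipartite maps. Second, the re-rooting argument that identifies the limit exchanges cusps, and $X_n$ may have none. We first explain how symmetrization deals with the tree.

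### 1.2. Symmetrization of glued trees

A *piece* $b$ consists of $d=d(b)\ge1$ cyclically ordered *legs* with real *heights* $(y_j,\ j\in\mathbb Z/d\mathbb Z)$, defined up to a common translation. Put

$$q(b)=\frac1d\sum_{j,j'}(y_j-y_{j'})^2 .$$

Let $b_1,\dots,b_N$ be pieces such that the numbers $k_v=d(b_v)-1$ add up to $N-1$. Their *uniform gluing* is the following labeled tree.

- Choose $T$ uniformly among rooted plane trees with vertex set $\{1,\dots,N\}$ in which each $v$ has $k_v$ children.
- Independently for each $v$, choose a uniform leg $U_v$ of $b_v$ to point toward the parent.
- Give the edge from $v$ to its $i$-th child the displacement $y_{v,U_v+i}-y_{v,U_v}$.

We write $\tilde O(1)$ for a quantity bounded by a fixed power of $\log N$ (later, of $\log n$). The processes in the next statement are defined in Section 2.1.

**Theorem 2.** *Consider a sequence of such collections, with $N\to\infty$, satisfying the following conditions.*

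1. *All $k_v$ and all $|y_{v,j}-y_{v,j'}|$ are $\tilde O(1)$, uniformly.*
2. *The empirical distribution of $(k_v)$ converges, together with its second moment, to a law of variance $\sigma^2>0$.*
3. *$N^{-1}\sum_vq(b_v)\to\Sigma^2>0$.*

*Then the contour and label processes of the uniform gluing satisfy*

$$\big(N^{-1/2}C_T,\ N^{-1/4}Z_T\big)\xrightarrow{\ \mathrm d\ }\Big(\tfrac2\sigma\,\mathbf e,\ \Sigma\sqrt{\tfrac2\sigma}\,Z\Big)$$

*in the uniform topology, where $(\mathbf e,Z)$ is the Brownian snake.*

The law of a displacement depends on both the piece and the rank of the child. After the children of every vertex are shuffled, it is symmetric and depends only on the piece. We analyze the shuffled tree, and then return to the original order using the theorem of Addario-Berry and Albenque [1].

Sections 2 and 3 prove Theorem 2. In Section 4 we show that a surface with a cusp is encoded by a uniform gluing of random pieces, and we prove Theorem 1 when the number of cusps diverges. Section 5 removes that assumption.

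## 2. Valid laws, ancestral lines and symmetrization

### 2.1. Definitions and notation

The *label* $y(v)$ of a vertex is the sum of the displacements between the root and $v$. Let $\theta(0),\dots,\theta(2N-2)$ be the successive vertices of the contour walk. At time $i/(2N-2)$, the processes $C_T$ and $Z_T$ record the depth and the label of $\theta(i)$, and they are linear in between.

Let $v_0,\dots,v_{N-1}$ be the depth-first order. The *Łukasiewicz path* is $W(j)=\sum_{i<j}(k_{v_i}-1)$. By the cycle lemma, $(v_i)$ may be obtained as a cyclic shift of a uniform ordering of the vertices. The same lemma shows that there are $p(m-1)!$ plane forests with $p$ trees on $m$ numbered vertices with given, compatible, numbers of children.

The Brownian snake consists of a normalized Brownian excursion $\mathbf e$ and a continuous process $Z$. Given $\mathbf e$, the process $Z$ is centered Gaussian with covariance $\min_{[s,t]}\mathbf e$. Throughout, $C$ denotes constants that may vary from line to line.

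### 2.2. Valid laws and symmetrization

The *symmetrization* of a labeled plane tree reorders the children of each vertex by independent uniform permutations. Subtrees, types and displacements move with the children. Following [1], the law of a labeled tree with countably many vertex types is *valid* if:

- the law of the typed tree is invariant under reordering children;
- given the typed tree, the displacement vectors at different vertices are independent;
- the law of each vector depends only on the types of the vertex and of its children.

**Theorem 3** ([1, Theorem 2]). *Let $T_N$ have valid laws, and let $a_N,b_N\to0$ be positive. If $(a_NC_{T_N^{\rm sym}},b_NZ_{T_N^{\rm sym}})$ converges in law in $C([0,1],\mathbb R^2)$, then $(a_NC_{T_N},b_NZ_{T_N})$ has the same limit.*

By [1, Proposition 13], when $Na_N\to\infty$ it is enough to check the hypothesis for the depths and labels listed in depth-first order.

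If we give each vertex $v$ its own type, a uniform gluing is valid. In its symmetrization, $T$ keeps its law and the displacement vectors remain conditionally independent. Each coordinate of the vector at $v$ is now distributed as $y_{v,j'}-y_{v,j}$ for a uniform ordered pair of distinct legs. It is therefore symmetric, with variance $s_v^2=q(b_v)/k_v$.

### 2.3. Sampling along ancestral lines

Assume the hypotheses of Theorem 2. A *slot* is a pair $(v,i)$ with $1\le i\le k_v$. Each edge of $T$ occupies one of the $N-1$ slots. Let $\Sigma_N^2$ and $\sigma_N^2/2$ be the averages of $s_v^2$ and of $k_v-i$ over all slots. Then $\Sigma_N\to\Sigma$ and $\sigma_N\to\sigma$.

**Lemma 4.** *With probability tending to one, every segment of an ancestral line, with $h$ slots say, satisfies*

$$\Big|\sum s_v^2-h\Sigma_N^2\Big|+\Big|\sum(k_v-i)-h\sigma_N^2/2\Big|\le\sqrt h\,\tilde O(1),$$

*where the sums run over the slots of the segment.*

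*Proof.* Fix a leaf and a sequence of $h$ slots belonging to distinct vertices. Put $p=\sum(k_v-1)$, summing over these vertices. By the forest count, this sequence is the ancestral line of the leaf with probability

$$\frac{p\,(N-h-2)!}{(N-1)!}=\frac1{(N-1)\cdots(N-h)}\cdot\frac p{N-1-h}.$$

So the line is distributed as a uniform ordering of all slots, stopped just before the first repetition of a vertex. This is the line-breaking description of [2].

Hoeffding's inequality for sampling without replacement [12] applies to each block of consecutive slots in that ordering. It gives the stated bound outside an event of probability $Ce^{-\log^2N}$. A union bound over at most $N$ leaves and $N^2$ blocks concludes. ∎

**Lemma 5.** *Let $(m_v)$ be deterministic probability weights with $\max_v m_v\to0$. Let $\tau_v\in[0,1]$ be the first contour time at $v$. Then $\sum_vm_v\delta_{\tau_v}$ converges in probability to Lebesgue measure.*

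*Proof.* In a uniform ordering, the weight of the first $j$ vertices has mean $j/N$ and variance at most $\max_v m_v$. By monotonicity, it is uniformly close to $j/N$ in probability. This property survives any cyclic shift. Finally, $v_j$ is first visited at step $2j-\mathrm{depth}(v_j)$, and the height of $T$ is $o(N)$ in probability by [6]. ∎

## 3. Proof of Theorem 2

By Theorem 3, we may work with the symmetrized tree in depth-first order. Under hypotheses 1 and 2, the theorem of Broutin and Marckert [6] states that the depth process, divided by $\sqrt N$, converges to $2\mathbf e/\sigma$. It remains to treat the labels.

**Lemma 6.** *There is a tight sequence of random variables $K_N$ such that*

$$\mathrm{dist}_T(v_i,v_j)\le K_N\sqrt N\,(|i-j|/N)^{1/5}\quad\text{for all }i,j.$$

*Proof.* Let $B$ be the walk whose steps are the numbers $k_v-1$ in uniform order. Hoeffding's comparison with independent sampling [12, Theorem 4] and Rosenthal's inequality give, for $p\ge2$ and $i<j$,

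$$\mathbf E|B(j)-B(i)|^p\le C_p\big(j-i+\tilde O(1)\big)^{p/2}\le C_p\big(N(j-i)\big)^{p/4}.$$

By Kolmogorov's criterion, the $1/5$-Hölder constants of $N^{-1/2}B(N\cdot)$ are tight. The same holds for its cyclic shift $W$.

The value $W(j)$ is the sum of $k_v-i$ over the slots $(v,i)$ on the ancestral line of $v_j$. The path from $v_i$ to $v_j$ consists of two ancestral segments. On each of them, omitting the slot at the common ancestor, this sum is at most the oscillation of $W$ on $[i,j]$. On the event of Lemma 4 we deduce

$$\mathrm{dist}_T(v_i,v_j)\le C\,\mathrm{osc}_{[i,j]}W+\tilde O(1).$$

This suffices, since $\tilde O(1)\le N^{1/2-1/5}$ for large $N$. ∎

*Proof of Theorem 2.* Condition on a tree $T$ that satisfies Lemma 4 and has $K_N\le K$. Apart from two displacements at the common ancestor, $y(v_j)-y(v_i)$ is a sum of independent symmetric variables. All displacements are $\tilde O(1)$, and the total variance is at most $C\,\mathrm{dist}_T(v_i,v_j)+\tilde O(1)$. Rosenthal's inequality yields

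$$\mathbf E\big[\,|N^{-1/4}(y(v_j)-y(v_i))|^p\ \big|\ T\,\big]\le C_{p,K}\,(|i-j|/N)^{p/10}.$$

Taking $p>10$ proves tightness.

Now fix finitely many times, and consider the subtree spanned by the root and the corresponding vertices. Discarding the displacements at its branch points changes the labels by $\tilde O(1)$. Given $T$, the sums along its branches are then independent. By Lemma 4, a branch of length $h$ has variance $h\Sigma_N^2+\sqrt h\,\tilde O(1)$. Lindeberg's theorem, together with the convergence of depths, shows that the rescaled labels are asymptotically Gaussian given $\mathbf e$, with covariance $\Sigma^2\frac2\sigma\min_{[s,t]}\mathbf e$. ∎

## 4. Convergence of random hyperbolic spheres with many cusps

From now on, constants may depend on $\Lambda$.

### 4.1. Definitions around Theorem 1

For $s,t\in[0,1]$, let $D^\circ(s,t)=Z_s+Z_t-2m$, where $m$ is the larger of the minima of $Z$ over the two cyclic intervals between $s$ and $t$. Write $s\sim_{\mathbf e}t$ if $\mathbf e_s=\mathbf e_t=\min_{[s,t]}\mathbf e$. Let $D^*$ be the largest pseudo-distance that is at most $D^\circ$ and vanishes on such pairs.

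The Brownian sphere is $\mathbf S=[0,1]/\{D^*=0\}$, with the image $\mathbf m$ of Lebesgue measure. For uniform $U,U'$, independent of each other and of $(\mathbf e,Z)$, Le Gall [15, Corollary 7.3] proved that

$$D^*(U,U')\overset{\mathrm d}=Z_U-\min Z.\tag2$$

Two compact metric probability spaces are close in the Gromov–Hausdorff–Prokhorov (GHP) sense when some correspondence has small distortion and carries almost all the mass of a coupling of their measures [18, Section 6].

### 4.2. The Weil–Petersson distribution

We use the following two facts.

**(W1)** Fix an ideal triangulation whose arcs end in cusps or spiral onto boundaries. For fixed boundary lengths, the Weil–Petersson form has constant coefficients in the associated shear coordinates [10, 22].

**(W2)** Fix distinct, disjoint, non-peripheral simple closed curves, and a nonnegative function of the surfaces obtained by cutting along them. Sum this function over the mapping class group orbit of the curves, and integrate over moduli space. The result is the integral of the function against $\prod\ell_i\,d\ell_i$ times the Weil–Petersson measures of the components, where the $\ell_i$ are the lengths of the curves [20]. In genus zero, an orbit is determined by how the curves split the ends.

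Put

$$f_L(\rho)=I_0(L\sqrt\rho),\qquad G_\rho(\theta)=\frac{\sqrt\rho\,J_1(2\theta\sqrt\rho)}\theta,\qquad x(\rho)=G_\rho(\pi).$$

For a list $A'$ of $m\ge3$ lengths, one has

$$V(A')=2^{m-3}(m-3)!\,[\rho^{m-3}]\Big(\frac\rho{x(\rho)}\Big)^{m-2}\prod_{L\in A'}f_L(\rho).\tag3$$

An equivalent formula appears in [17], and we recall a derivation. By [21], $2^{3-m}V(A')$ is the integral of $\exp(\pi^2\kappa_1+\frac14\sum L_i^2\psi_i)$ over $\overline{\mathcal M}_{0,m}$. By [13], the factor $\exp(\pi^2\kappa_1)$ may be replaced by a sum over $j\ge0$ additional marked points, with weight $1/j!$, each carrying $\psi(1-e^{-\pi^2\psi})$. Since $\int_{\overline{\mathcal M}_{0,p}}\prod\psi_i^{a_i}=(p-3)!/\prod a_i!$, we obtain

$$\sum_{j\ge0}\frac{(m+j-3)!}{j!}\,[\rho^{m+j-3}]\,(\rho-x(\rho))^j\prod_{L\in A'} f_L(\rho).$$

Summing over $j$ gives (3).

**Lemma 7.** *Let $A\in[0,\Lambda]^n$ have empirical distribution $\mu$, and let $\rho=r(\mu)^2$. For any list $A'$ of $m\ge3$ nonnegative lengths,*

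$$V(A')=2^{m-3}(m-3)!\,\rho\,x(\rho)^{2-m}\,p_{A'}\prod_{L\in A'}f_L(\rho),\qquad\text{with}\quad p_{A'}\le Cm^{-1/2}.$$

*Moreover $p_A\ge n^{-1/2}/C$. For fixed $M$, we have $p_{A'}/p_A\to1$ as $n\to\infty$, uniformly over lists $A'$ obtained from $A$ by deleting at most $M$ entries and adding at most $M$ entries from $[0,M]$.*

*Proof.* The product formula for $J_1$ shows that $\rho/x(\rho)$ has positive coefficients and radius of convergence larger than $(j_0/2\pi)^2$. Normalize each factor in (3) at $\rho$, so that it becomes a probability generating function. Then $p_{A'}$ is the probability that a sum of independent variables equals $m-3$.

The first equation of (1) reads $x'/x=\int f_L'/f_L\,d\mu$. It says that for $A'=A$ the sum has mean $n+O(1)$. The $m-2$ variables coming from $\rho/x$ give mass bounded below to both $0$ and $1$, which proves the upper bound. For bounded lengths, all variables have uniformly exponential tails. The other claims follow from the local limit theorem [23, Chapter VII]. ∎

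Since $r\le j_0/2\pi<2/5$, we have $f_\ell(\rho)\le e^{2\ell/5}$. Writing $A_B=(L_i,\ i\in B)$, we obtain for $2\le k\le n-2$

$$\sum_{|B|=k}V(A_B,\ell)\,V(A_{B^c},\ell')\le Cn\Big(\frac n{k(n-k)}\Big)^{5/2}e^{2(\ell+\ell')/5}\,V(A).\tag4$$

By (W2), it follows that

$$\mathbf P\big(X(A)\text{ has an interior closed geodesic shorter than }1/n\big)\le C/n.\tag5$$

### 4.3. The spine bijection

The encoding in this subsection is due to Budd, Meeusen and Zonneveld [8]. We include a proof because we need its formulas. For the rest of Section 4, surfaces have ends $0,\dots,n$, with $n\ge3$, and end $0$ is a cusp.

Attach a funnel to every boundary. This does not change distances within $X$. Uniformize so that $\infty$ is a lift of cusp $0$, and decorate this cusp with the image of the horocycle $\{\mathrm{Im}=1\}$.

The *Ford region* is the set of points whose imaginary part is maximal in their orbit. Modulo the stabilizer of $\infty$, its boundary consists of finitely many arcs of semicircles, identified in pairs, and segments of the real axis [4, Chapters 9–10]. The image of the arcs, completed by one *white* vertex for each end $1,\dots,n$, is the *spine*. Its complement in the sphere is a disc, so it is a plane tree. Its other vertices are called *red* and have degree at least $3$.

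Two horocycles at signed distance $\delta$ have *$\lambda$-length* $e^{\delta/2}$. In an ideal triangle with $\lambda$-lengths $a,b,c$, the horocyclic segment between the sides $a$ and $b$ has length $c/(ab)$.

Each edge $e$ of the spine lies on the bisector of two lifts of the horocycle. The geodesic joining their centers projects to a *dual arc*, with $\lambda$-length $\lambda_e$. The dual arcs cut $X$ into *cells*. A red vertex gives an ideal polygon, and a white vertex gives a *crown*, that is, an ideal polygon containing one end.

In the Ford region, $e$ appears twice, on semicircles of radius $1/\lambda_e$. Its dual arc appears as the vertical line through the center of each. The *angle* $\varphi$ of $e$ at an endpoint is its angle there with the upward vertical, so it is $0$ at a white vertex. The endpoint has imaginary part $\sin\varphi/\lambda_e$. At a corner between consecutive edges $e,e'$, the horizontal distance between the dual arcs is

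$$h=\frac{\cos\varphi}{\lambda_e}+\frac{\cos\varphi'}{\lambda_{e'}}+t,\tag6$$

where $t\ge0$ is the length of the real segment at that corner, if there is one.

A *decorated tree* is a plane tree with white vertices $1,\dots,n$ and unnumbered red vertices of degree $3$, with the following data.

- Each half-edge has an angle. Angles vanish at white vertices, and are positive with sum $\pi$ at red vertices. The two angles of each edge have sum less than $\pi$.
- A white vertex with $L=0$ is a leaf.
- A white vertex of degree $k$ with $L>0$ carries vectors $w,w'\in(0,\infty)^k$, each with sum $L/2$. They are indexed by its edges and its corners respectively.

On each simplex, Lebesgue measure means Lebesgue measure in all coordinates but one. A white vertex of degree $k$ thus has mass

$$m_k(L)=\frac{(L/2)^{2k-2}}{(k-1)!^2},\qquad\text{and}\qquad\sum_km_k(L)\rho^{k-1}=f_L(\rho).$$

**Proposition 8.** *Outside a null set, the spine defines a bijection from moduli space to decorated trees. It maps the Weil–Petersson measure to a multiple of Lebesgue measure. At a red vertex, $\lambda_e$ is proportional to the sine of the angle of $e$. At a white vertex with $L>0$, the $\lambda$-lengths $a_1,\dots,a_k$ and the segments $t_i$ (between edges $i-1$ and $i$) satisfy*

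$$a_i\propto(e^{w_i}-1)\exp\Big(\sum_{j<i}w_j-\sum_{j\le i}w_j'\Big),\qquad a_it_i=(e^{w_i}-1)(1-e^{-w'_i}).\tag7$$

*Proof. Coordinates.* A maximal system of arcs from cusp $0$ to itself cuts $X$ into triangles and one-sided crowns. Its $\lambda$-lengths, modulo a common factor, are coordinates on Teichmüller space. Add in each crown an arc going to its end. The shear coordinates of the resulting triangulation are affine functions of the $\log\lambda_e$. By (W1), the measure is a multiple of $\prod d\log\lambda_e$, modulo scaling.

Any two maximal systems are related by flips [11]. A flip replaces one coordinate $\lambda$ by $\lambda'$, where $\lambda\lambda'$ depends only on the other coordinates. This is Ptolemy's relation, or $\lambda\lambda'=a^2+b^2+2ab\cosh(L/2)$ inside a crown with two sides $a,b$. The multiple is therefore the same for all systems.

A red vertex of degree at least $4$ imposes a nontrivial analytic equation on the coordinates. So does a corner with $t=0$ at a white vertex of degree at least $2$. We discard these null sets.

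*Triangles.* The three lifts of a red vertex in the Ford region have the same imaginary part, so $\lambda_e\propto\sin\varphi_e$. The total angle around the vertex is $2\sum\varphi_e=2\pi$. The map $(\varphi_1,\varphi_2)\mapsto(\log(\lambda_1/\lambda_0),\log(\lambda_2/\lambda_0))$ has Jacobian

$$\cot\varphi_0\cot\varphi_1+\cot\varphi_1\cot\varphi_2+\cot\varphi_2\cot\varphi_0=1.\tag8$$

An edge with angles $\varphi,\bar\varphi$ has horizontal extent $(\cos\varphi+\cos\bar\varphi)/\lambda_e$. This is positive exactly when $\varphi+\bar\varphi<\pi$.

*Crowns.* Represent the successive horocycles of a lifted crown by vectors $\xi_i\in\mathbb R^2$, so that $\lambda$-lengths are determinants. Then $\xi_{i+1}/a_i+\xi_{i-1}/a_{i-1}=h_i\xi_i$. By (6), each coordinate $p_i$ of $\xi_i$ solves

$$g_i=g_{i-1}+t_ip_i,\qquad p_{i+1}=p_i+a_ig_i.\tag9$$

The trace $\mathrm{tr}$ of this recursion over one period equals $2\cosh(L/2)$.

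The measure $\prod d\log\lambda$, over the $2k-1$ arcs of a triangulated crown, equals

$$\delta\big(\mathrm{tr}-2\cosh(L/2)\big)\prod_i da_i\,dh_i.\tag{10}$$

For $k=1$ this holds because $\mathrm{tr}=ah$. Gluing a triangle with new sides $a',a''$ onto a side $a$ preserves the trace, translates the adjacent $h$'s, and creates a corner with $h=a/(a'a'')$. This multiplies (10) by $d\log a'\,d\log a''$, so the claim follows by induction. By (6), we may replace $dh_i$ by $dt_i$ in (10).

When all $t_i>0$, the Perron–Frobenius theorem gives a positive solution of (9) that is multiplied by $e^{L/2}$ over each period. It is unique up to scale. Set $w_i=\log(p_{i+1}/p_i)$ and $w_i'=\log(g_i/g_{i-1})$. This gives (7), and each pair $(w,w')$ arises exactly once up to scaling.

To compute the measure, let $\kappa=g_0/p_1$ be free. For fixed $\kappa$, the change of variables in (9) is triangular, and

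$$\prod da_i\,dt_i=e^{\sum w_i}\,dw\,dw'.$$

For fixed $(a,t)$, the quantity $\sum w_i'-\sum w_i$ vanishes only at the Perron value of $\kappa$. Its derivative in $\log\kappa$ there is $e^{-2\sum w_i}-1$. Hence

$$\prod da_i\,dt_i=2\sinh\Big(\sum w_i\Big)\,\delta\Big(\sum w'_i-\sum w_i\Big)\,dw\,dw'\,d\log\kappa .$$

Since $\mathrm{tr}=2\cosh\sum w_i$, the measure (10) is Lebesgue measure on the two simplices, times $d\log\kappa$. The last factor is the scale. The cells are arranged in a tree, so the total measure modulo scaling is the product of the measures of the cells modulo scaling.

*Inverse.* A decorated tree determines all $\lambda_e$ and all $t$, up to the common scaling. Follow its contour and draw the corresponding arcs and segments from left to right. Glue the two copies of each edge by the isometry that preserves imaginary parts along them. The angle at each red vertex is $2\pi$, and the pairing at each white leaf with $L=0$ is parabolic. Poincaré's polygon theorem gives a complete surface, whose boundary lengths are correct by (9).

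The function $\log\mathrm{Im}$ on the drawn region descends to a $1$-Lipschitz function on this surface. Comparing along vertical lines shows that no other lift of a point is higher. The drawn region is therefore the Ford region. ∎

### 4.4. Pieces and their generating functions

As in the treatment of cusps in [7], cut every edge whose two angles are less than $\pi/2$. The components are pieces in the sense of Section 1.2, where a leg $e$ has height $\log\lambda_e$. We keep their decorations. The constraint on a cut edge holds automatically, so any two legs may be glued.

Almost surely, each uncut edge has exactly one obtuse angle, and each red vertex has at most one. A piece thus has exactly one vertex without an obtuse angle, its *center*. Let $\omega_L$ be Lebesgue measure on pieces with a marked leg and a white center of length $L$. Let $\omega_\bullet$ be its analogue for a red center. Both measures are invariant under moving the mark to the next leg.

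Each side of the center carries a *bush*. A bush is either a single leg, or a red vertex entered through an obtuse angle and carrying two further bushes.

Let $\rho(z)$ be the inverse of $z=G_\rho(\pi/2)$. Since $dz/d\rho=J_0(\pi\sqrt\rho)$, it is analytic on $[0,z_c)$, where $z_c$ corresponds to $\rho=(j_0/\pi)^2$.

**Lemma 9.** *For $0<z<z_c$, with $\rho=\rho(z)$ and $\rho'=\rho'(z)$,*

$$\int z^{d-1}d\omega_L=\rho'f_L(\rho),\qquad\int z^{d-1}d\omega_\bullet=z-\rho'x(\rho).$$

*Proof.* Let $*$ denote convolution on $[0,\infty)$. The Laplace transform of $G_\rho$ is $(\sqrt{s^2+4\rho}-s)/2$. So $G_\rho$ is the solution of $G'=-G*G$ with $G(0)=\rho$.

Give weight $z$ to each leg. The series of bushes that may face an angle $\theta<\pi/2$ satisfies $G(\theta)=z+\int_\theta^{\pi/2}G*G$. Hence it equals $G_{\rho(z)}(\theta)$. In particular $\rho(z)$ has nonnegative coefficients, and it converges for $z<z_c$ by Pringsheim's theorem. Differentiating $\sum_km_k(L)\rho(z)^k/k$ proves the first formula. Since $G(\theta)\le G(0)$ coefficientwise, the series of red pieces also converges for $z<z_c$.

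Next consider planted decorated trees whose white vertices are unnumbered cusps, each with formal weight $\zeta$. Those that may face an angle $\theta\in[0,\pi)$ have a series satisfying $G(\theta)=\zeta+\int_\theta^\pi G*G$. Thus $G=G_\rho$ with $\zeta=x(\rho)$. Those with root angle less than $\pi/2$ have series $z=G_\rho(\pi/2)$. Removing their first piece gives $z=\int z^{d-1}d\omega_\bullet+\zeta\rho'$, which is the second formula. ∎

Define the *size* of a piece by

$$\Gamma=d+\sum\log\frac1{\sin\varphi}+\sum\log\frac L{2w_i}.$$

The first sum runs over its red angles. The second is present only when the center is white with $L>0$. By Proposition 8, the values of $\log\lambda_e$ on all edges and legs of the piece differ by at most $C\Gamma$.

**Lemma 10.** *For each $z<z_c$ there is $\varepsilon>0$ such that $\int e^{\varepsilon\Gamma}z^d\,d\omega$ is bounded over $\omega=\omega_\bullet$ and $\omega=\omega_L$, $L\le\Lambda$.*

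*Proof.* By Lemma 9, pieces with $d$ legs have $z^d\omega$-mass at most $C\eta^d$ for some $\eta<1$. They have at most $C^d$ shapes and at most $d$ red vertices, and their center has degree at most $d$. The function $\prod(\sin\varphi_i)^{-1/2}$ is integrable on the simplex of angles of a triangle. The integral of $\prod(L/2w_i)^{1/2}$ over the two simplices of a white vertex of degree $k$ is at most $C^k$. So the integral of $e^{\Gamma/2}$ over pieces with $d$ legs is at most $C^d$. Hölder's inequality concludes. ∎

### 4.5. The variance of the labels

Fix $\mu$, let $\rho_*=r(\mu)^2$, and let $z_*<z_c$ be the corresponding value of $z$. Put

$$\nu(dL)=\frac{x(\rho_*)}{f_L(\rho_*)}\,\mu(dL),\qquad S=x-\int f_L\,d\nu,\qquad\omega=\omega_\bullet+\int\omega_L\,d\nu .$$

Then $S(\rho_*)=S'(\rho_*)=0$. Since $x''=-\pi^2x/\rho$ and $f_L''=L^2I_2(L\sqrt\rho)/(4\rho)$, the second equation of (1) becomes

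$$c(\mu)^{-4}=-\frac{4S''(\rho_*)}{9x(\rho_*)}.\tag{11}$$

**Lemma 11.** *The measure $\beta=z_*^{d-2}\omega$ is a probability measure, under which $d-1$ has mean $1$. With all functions evaluated at $z_*$ and $\rho_*$,*

$$\sigma^2:=\mathrm{Var}_\beta(d)=-z\rho'^3S'',\qquad\Sigma^2:=\int q\,d\beta=-\tfrac13\rho'^2S''.$$

The last identity is a second-order counterpart of the three-point computation in [8]. We prove it directly.

*Proof.* Lemma 9 gives $\int z^{d-1}d\omega=z-\rho'S(\rho)$. Differentiating twice proves everything except the formula for $\Sigma^2$. For that formula, set

$$K(u)=\int\sum_{j\ne0}e^{u(y_j-y_0)}z^{d-2}\,d\omega,$$

where $0$ is the marked leg. Then $\Sigma^2=K''(0)$ at $z=z_*$. Define $K_\bullet$ and $K_L$ in the same way from $\omega_\bullet$ and $\omega_L$. We work modulo $u^3$. By Lemma 10, the identities below between series of pieces extend from formal series to all $z<z_c$.

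Let $P(u)$ count bushes facing angle $0$ with a marked leg, weighted by $(\lambda_{\rm leg}/\lambda_{\rm root})^u$. Thus $P(0)=\rho'$. Two legs of a white piece lie either in the same bush or in different bushes. Therefore

$$K_L=f_LK_0+P(u)P(-u)R_L(u),\qquad R_L(u)=\sum_km_k(L)\rho^{k-2}\sum_{j=1}^{k-1}\mathbf E\big[(a_{j+1}/a_1)^u\big],$$

where $w,w'$ are uniform on their simplices.

Let $F(u)$ count trees with cusps of weight $x(\rho)$ and two additional marked cusps, weighted by the $u$-th power of the ratio of the $\lambda$-lengths at the marked cusps. Following the chain of pieces between the marks gives $F=P(u)P(-u)/(1-K_\bullet-xK_0)$. At $z_*$ we have $\int f_L\,d\nu=x$, so

$$1-K(u)=P(u)P(-u)\Big(\frac1{F(u)}-\int R_L(u)\,d\nu\Big).\tag{12}$$

*Computation of $R_L$.* Fix $w_1+w_{j+1}=t$ and all the other coordinates. By (7), the factor of $a_{j+1}/a_1$ that still varies is $Y=(e^t-e^{w_1})/(e^{w_1}-1)$. For $|u|<1$,

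$$\int_0^tY^u\,dw_1=\int_0^\infty Y^u\Big(\frac1{Y+1}-\frac1{Y+e^t}\Big)dY=\frac{\pi u}{\sin\pi u}\int_0^te^{uw_1}\,dw_1.$$

Hence $\mathbf E(a_{j+1}/a_1)^u=\frac{\pi u}{\sin\pi u}\,\mathbf Ee^{u\Delta_j}$, where $\Delta_j=\sum_{i=1}^j(w_i-w'_{i+1})$. The variable $\Delta_j$ is centered, with variance $2(L/2)^2j(k-j)/(k^2(k+1))$. The sum of these variances over $j$ is $(L/2)^2(k-1)/(3k)$. Using $m_{k+1}=m_k(L/2)^2/k^2$, we obtain

$$R_L(u)=f_L'+\tfrac{u^2}6\big(f_L''+\pi^2f_L'\big).\tag{13}$$

*Computation of $F$.* Let $H(\theta)$ count planted trees that may face an angle $\theta$ and contain one marked cusp, weighted by $(\lambda_{\rm cusp}/\lambda_{\rm root})^u$. Then $H(0)=F$, $H(\pi)=1$, and

$$H'(\theta)=-2\int_0^\theta\Big(\frac{\sin\alpha}{\sin\theta}\Big)^uH(\alpha)\,G_\rho(\theta-\alpha)\,d\alpha .$$

Replace $\sin\theta$ in the weights by $s(\theta)=\max(1,\sin\theta/\sin\varepsilon)$. By dominated convergence, each coefficient in $\rho$ and $u$ is recovered as $\varepsilon\to0$.

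Let $\chi=s'/s=\mathbf 1_{[\varepsilon,\pi-\varepsilon]}\cot$. Let $E(\theta)=\partial_\rho G_\rho(\theta)=J_0(2\theta\sqrt\rho)$, which solves $E'=-2E*G_\rho$ with $E(0)=1$. By Duhamel's formula, $\Phi=s^uH$ satisfies

$$\Phi=F\cdot E+u\,E*(\chi\Phi).$$

Iterate this identity and evaluate at $\pi$. The term linear in $u$ vanishes, because $\chi(\pi-\theta)=-\chi(\theta)$. We get

$$\frac1F=E(\pi)-u^2\iint_{a+b+c=\pi}E(a)E(b)E(c)\,\chi(a)\chi(c).$$

By symmetry, we may replace $\chi(a)\chi(c)$ by one third of $\chi(a)\chi(b)+\chi(b)\chi(c)+\chi(c)\chi(a)$. This sum equals $1$ when all three angles exceed $\varepsilon$, by (8). It vanishes when two angles are less than $\varepsilon$. When exactly one angle is less than $\varepsilon$, its integral concentrates near the corners of the simplex, in six regions. Each contributes, in the limit,

$$-E(\pi)\int_0^1\!da\int_1^\infty\frac{db}{b(a+b)}=-\frac{\pi^2}{12}E(\pi).$$

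The Laplace transform of $E$ is $(s^2+4\rho)^{-1/2}$, so $E*E*E=-\frac12\partial_\rho E$. As $E(\pi)=x'$, we conclude that

$$1/F(u)=x'+\tfrac{u^2}6\big(x''+\pi^2x'\big).\tag{14}$$

Insert (13) and (14) in (12), and use $S'(\rho_*)=0$. This gives $1-K(u)=u^2\rho'^2S''/6$, as required. ∎

### 4.6. Convergence of labeled trees

Cut the spine of $X(0,L_1,\dots,L_n)$ into pieces. Among the pieces with one leg, set aside the one whose white center has the smallest number. Root the tree $T$ formed by the other $N$ pieces at its neighbor. Scale the $\lambda$-lengths so that the label $y(v)$ equals $\log\lambda_e$ for the parent leg $e$ of $v$.

**Proposition 12.** *Suppose the empirical distribution of the lengths converges to $\mu$. Given its pieces, $T$ is a uniform gluing. With probability tending to one, all pieces have size at most $\log^2n$. Moreover, for some $a>0$,*

$$\big(a\,n^{-1/2}C_T,\ c(\mu)\,n^{-1/4}Z_T\big)\xrightarrow{\ \mathrm d\ }(\mathbf e,Z).$$

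*Proof.* Suppose there are $j$ red pieces, and number them at random. There are $(n+j-2)!$ plane trees on $n+j$ numbered vertices with given degrees, provided that

$$\Xi:=\sum_{\rm white}(d-1)+\sum_{\rm red}(d-2)=n-2 .$$

By Proposition 8, the law of the pieces is therefore proportional to

$$\mathbf 1_{\{\Xi=n-2\}}\binom{n+j-2}j\,\omega_\bullet^{\otimes j}\otimes\bigotimes_i\omega_{L_i}.$$

Given the pieces, the tree and the rotations of the pieces are uniform. This is the first assertion.

The binomial coefficient counts the ways to split a sequence of $j$ red pieces into $n-1$ possibly empty strings. Take $z$ to be the value $z_*$ associated with the empirical distribution. The pieces can then be sampled as follows, with all choices independent and then conditioned on $\Xi=n-2$.

- White piece $i$ has law $z^{d-1}\omega_{L_i}/(\rho'f_{L_i})$.
- There are $n-1$ strings of red pieces. Each string has law proportional to the product of $z^{d-2}\omega_\bullet$ over its members.

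By Lemma 9, the measure $z^{d-2}\omega_\bullet$ has mass $1-\rho'x/z<1$, so the strings have geometric lengths. One white piece and one string together have generating function $zf_L/x$. The first equation of (1) then gives $\mathbf E\,\Xi=n+O(1)$.

All summands of $\Xi$ have uniformly exponential tails. A white piece has one leg, and has two legs, each with probability bounded below. The local limit theorem gives $\mathbf P(\Xi=n-2)\ge n^{-1/2}/C$.

Before conditioning, Lemma 10 shows that some size exceeds $\log^2n$ with probability $O(1/n)$. Consider the sum over pieces of any one of $1$, $\mathbf 1_{\{d=k\}}$, $d^2$ or $q$. By Lemma 10 and Chebyshev's inequality, it deviates from its mean by $\varepsilon n$ with probability $O(1/n)$. These events remain negligible after conditioning.

The expectations for a single piece are continuous in $z$ and $L$, as one sees by dividing $w,w'$ by $L$. So the means of the sums, divided by $n$, converge to the corresponding integrals against $\frac z{\rho'x}\beta$.

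Thus $N/n\to z/(\rho'x)$ in probability, and the hypotheses of Theorem 2 hold in probability with the constants of Lemma 11. Finally, by (11),

$$\frac Nn\cdot\frac{4\Sigma^4}{\sigma^2}\longrightarrow-\frac{4S''}{9x}=c(\mu)^{-4}.\qquad∎$$

### 4.7. Convergence of surfaces

A cut edge contains the top of its semicircle, which is the midpoint of its dual arc. Let $o_v$ be this point for the parent leg of the piece $v$, or for the only leg of the piece set aside. Let $X_v$ be the union of the cells of $v$.

The point $o_v$ lies in $X^\circ$. Indeed, the spine avoids the deleted neighborhood of cusp $0$, and simple arcs based at that cusp avoid the other deleted neighborhoods.

**Lemma 13.** *With probability tending to one, the following hold with uniform error terms.*

1. *Outside a set of total area $O(n^{-3})$, each point of $X_v$ is within $\tilde O(1)$ of $o_v$. If the center of $v$ is a cusp, its unit horocycle is also within $\tilde O(1)$ of $o_v$.*
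2. *Every point of $X^\circ$ is within $\tilde O(1)$ of some $o_v$.*
3. *If $m$ is the minimal label on either cyclic contour interval between $i$ and $j$, then*
$$d(o_{\theta(i)},o_{\theta(j)})\le y(\theta(i))+y(\theta(j))-2m+\tilde O(1).$$
4. *The distance from $o_v$ to the unit horocycle of cusp $0$ is $y(v)-\min y+\tilde O(1)$.*

*Proof.* Assume that all sizes are at most $\log^2n$ and that the event in (5) fails.

(1) Join the vertices of each crown to a fixed point of its holonomy. This tiles the interior of the crown by ideal triangles with $\lambda$-lengths $(a_i,p_i,p_{i+1})$, where $1\le p_{i+1}/p_i\le e^{\Lambda/2}$. Each $X_v$ is thereby tiled by $\tilde O(1)$ ideal triangles.

In a triangle with $\lambda$-lengths $(a,b,c)$, the incircle touches the side $a$ at signed distance $\log(ab/c)$ from the horocycle between $a$ and $b$. The midpoint of that side is at signed distance $\log a$. Hence all incenters in $X_v$, and the midpoints of all its dual arcs, are within $\tilde O(1)$ of each other.

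The points of an ideal triangle farther than $4\log n$ from its incenter have area $O(n^{-4})$. In a one-sided crown around a cusp, the incircle meets the unit horocycle. This proves (1).

(2) By the collar lemma [9], a ball of radius $1$ in $X$ centered in $X^\circ$ has area at least $n^{-2}/C$. It cannot lie inside the exceptional set of (1).

(3) At a cost of $\tilde O(1)$, replace the two points by the tops of semicircles adjacent to the corners $i$ and $j$ in the Ford region. By (6) and (7), each corner of the spine between them has $h\le e^{-m+\tilde O(1)}$. There are $O(n)$ corners, so the horizontal distance between the two points obeys a bound of the same form. Move vertically to imaginary part $e^{-m+\tilde O(1)}$, cross horizontally at cost at most $1$, and descend.

(4) Let $\mathsf w$ be the period of the Ford region. The unit horocycle is $\{\mathrm{Im}=\mathsf w\}$, so the distance in question is $y(v)+\log\mathsf w$. This is nonnegative for every $v$. The estimate used for (3) gives $\log\mathsf w\le-\min y+\tilde O(1)$. ∎

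**Proposition 14.** *Theorem 1 holds if the number of zero entries of $A_n$ tends to infinity.*

*Proof.* We use Le Gall's re-rooting argument [15, Section 8]. Passing to a subsequence, assume that $\mu_n\to\mu$. Set

$$D_n(s,t)=c(\mu)\,n^{-1/4}\,d\big(o_{\theta(\lfloor(2N-2)s\rfloor)},\,o_{\theta(\lfloor(2N-2)t\rfloor)}\big).$$

By Proposition 12 and Lemma 13(3), the functions $D_n$ are asymptotically equicontinuous. Along a further subsequence, they converge jointly with the coding processes to a continuous pseudo-distance $D\le D^\circ$. Pairs $s\sim_{\mathbf e}t$ are limits of pairs of visits to a single vertex, so $D$ vanishes on them, as in [14, Proposition 3.3]. Consequently $D\le D^*$.

Choose two distinct cusps $I,I'\ne0$ uniformly at random. Apply Lemma 5, conditionally on the pieces, with equal weights on the cusps. It shows that the contour times of $I$ and $I'$ converge to independent uniform variables $U,U'$, which are independent of $(\mathbf e,Z,D)$.

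By Lemma 13, the rescaled distance between the unit horocycles of $I$ and $I'$ converges to $D(U,U')$. The rescaled distance between those of $I$ and $0$ converges to $Z_U-\min Z$. These two distances have the same law, because renumbering cusps preserves the Weil–Petersson measure. By (2), $D(U,U')$ and $D^*(U,U')$ have the same law. Since $D\le D^*$ and both are continuous, $D=D^*$ almost surely.

The area of $X_v$ is $\pi d$ for a white center and $\pi(d-2)$ for a red one. By Lemma 5, normalized area is asymptotically uniform in contour time. Relate each point of $X^\circ$ to the contour times of all $o_v$ within distance $\tilde O(1)$ of it. Lemma 13(1) and (2) show that this gives a correspondence with vanishing distortion, and a coupling of the measures asymptotically concentrated near it. This proves GHP convergence. ∎

## 5. Removing the cusps

Let $\mathcal L(A)$ be the law of $(X(A)^\circ,n^{-1/4}d,\mathrm{vol})$. Let $A^i$ be the list $A$ with $L_i$ replaced by $0$. We compare laws using the bounded Lipschitz distance associated with the GHP metric.

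**Proposition 15.** *Uniformly over $A\in[0,\Lambda]^n$, the distance between $\mathcal L(A)$ and $\frac1n\sum_i\mathcal L(A^i)$ tends to zero.*

We couple the two surfaces so that they share a subsurface containing all but a bounded number of ends. Transfer through a common substructure was used for planar maps by Stufler [24], with a different mechanism.

Our tool is McShane's identity, in the form proved by Mirzakhani [20, Section 4]. Fix a cusp, and assign weights to the embedded pairs of pants containing it.

- If the other two cuffs are interior geodesics of lengths $\ell,\ell'$, the weight is $2/(1+e^{(\ell+\ell')/2})$.
- If they are an interior geodesic of length $\ell$ and an end of length $L$, the weight is $\sum_\pm1/(1+e^{(\ell\pm L)/2})$.

The identity states that these weights add up to $1$ on every surface.

*Proof. Cutting near the new cusp.* Choose $i$ uniformly and sample $X'=X(A^i)$. Choose a pair of pants at the cusp $i$ according to the weights above. Let $\gamma$ be the cuff with the most ends behind it, let $\ell$ be its length, and let $Y$ be the subsurface behind it. Let $B\ni i$ be the set of ends outside $Y$, so that $|B|\ge2$.

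By Lemma 7, deleting one entry divides the volume by a factor of order $n$. Combining this with (W2), (4) and the decay of the weights gives

$$\mathbf P(\ell>M\text{ or }|B|>M)\le C\int_M^\infty\ell e^{-\ell/10}\,d\ell+C\sum_{k\ge M}k^{-5/2}=:\eta_M,$$

and $\eta_M\to0$. Fix a large integer $M\geq\Lambda$ and take $n>2M$.

On $\{\ell\le M,\ |B|\le M\}$, fact (W2) shows that $Y$ is distributed as $X(A_{B^c},\ell)$ given $(B,\ell)$. It also shows that $(B,\ell)$ has a density $p$ satisfying

$$p(B,\ell)\le\frac{C_M}n\,\ell\,\frac{V(A_{B^c},\ell)}{V(A)}.\tag{15}$$

The factor $1/n$ comes from the requirement $i\in B$. We have also used that $V(A)/V(A^i)$ is bounded.

*Cutting the original surface.* Let $X=X(A)$. Call an interior simple closed geodesic *small* if it has length $\ell\le M$ and cuts off a set $B$ of at most $M$ ends. Give it the weight

$$\mathcal W(B,\ell)=\frac{p(B,\ell)\,V(A)}{\ell\,V(A_B,\ell)\,V(A_{B^c},\ell)}.$$

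By (15), $\mathcal W\le C_M/n$. Let $\mathcal N$ be the total weight of the small geodesics of $X$. By (W2),

$$\mathbf E\,\mathcal N=\sum_B\int p(B,\ell)\,d\ell\in[1-\eta_M,1].$$

We claim that $\mathrm{Var}\,\mathcal N\to0$. For disjoint sets $B,B'$, Lemma 7 gives, uniformly,

$$V(A_{(B\cup B')^c},\ell,\ell')\,V(A)=(1+o(1))\,V(A_{B^c},\ell)\,V(A_{B'^c},\ell').$$

By (W2), pairs of small geodesics whose small sides are disjoint contribute at most $(1+o(1))(\mathbf E\,\mathcal N)^2$ to $\mathbf E\,\mathcal N^2$.

In any other pair, one geodesic meets the closed small side of the other. For a fixed small geodesic $\gamma$, at most $C_M$ small geodesics meet its small side. To see this, work in the surface with funnels attached, and use the collar lemma and thick–thin decomposition [9].

- Geodesics shorter than a suitable $\varepsilon(M)$ cross neither $\gamma$ nor each other. At most $M$ of them meet the small side.
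- The other small geodesics lie where the injectivity radius is at least some $\varepsilon'(M)$. By an area bound, this part of the small side is covered by $C_M$ embedded balls of radius $\varepsilon'(M)$. Counting disjoint lifts in the hyperbolic plane shows that each ball meets at most $C_M$ closed geodesics of length at most $M$.

These pairs therefore contribute at most $C_M/n$, and the claim follows.

*Coupling.* Bias the law of $X$ by $\mathcal N/\mathbf E\,\mathcal N$. By the claim, this changes it by $o(1)$ in total variation. Then choose a small geodesic with probability proportional to its weight. By (W2), the resulting triple $(B,\ell,Y)$ has exactly the law of the triple obtained from $X'$, conditioned on $\{\ell\le M,\ |B|\le M\}$. We may thus couple $X$ and $X'$ so that they contain the same $Y$ with probability at least $1-\eta_M-o(1)$.

On this event, the two distances on $Y$ differ by at most $M$, since the portion of a path between its first and last visits to $\gamma$ may be replaced by an arc of $\gamma$. The complements of $Y$ have area at most $2\pi M$. Outside the event in (5), the thick–thin decomposition shows that their trimmed parts lie within distance $C_M\log n$ of $\gamma$. The rescaled GHP distance therefore tends to zero. Letting $M\to\infty$ completes the proof. ∎

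*Proof of Theorem 1.* Let $\varepsilon_n\to0$ be the supremum of the distances in Proposition 15. Choose integers $M_n\to\infty$ with $M_n\varepsilon_n\to0$ and $M_n=o(\sqrt n)$. Replace $M_n$ independent, uniformly chosen entries of $A_n$ by zero, and call the resulting random list $A_n'$.

By iterating Proposition 15, the distance between $\mathcal L(A_n)$ and $\mathbf E\,\mathcal L(A_n')$ is at most $M_n\varepsilon_n$. With probability tending to one, $A_n'$ has at least $M_n$ zero entries. Its empirical distribution differs from $\mu_n$ by $o(1)$, so the same is true of the constants $c$.

Proposition 14 holds along every sequence of lists with at least $M_n$ zeros, hence uniformly over such lists. Averaging over $A_n'$ proves the theorem. ∎
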